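\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{url}

\theoremstyle{plain}
   \newtheorem{theorem}{Theorem}[section]
   \newtheorem{proposition}[theorem]{Proposition}
   \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
   \newtheorem{definition}{Definition}[section]
   \newtheorem{example}{Example}[section]
\theoremstyle{remark}
   \newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Digit Sums and Spirals for the Base-$r$ Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solus attached a lattice $n$-simplex to the base-$r$ numeral system and proved that its Ehrhart $h^\ast$-polynomial is real-rooted and unimodal for all $r\geq2$ and $n\geq1$.
We give a short, elementary proof of this theorem.
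First, Legendre's digit identity shows that the $h^\ast$-polynomial counts strings of $n$ digits by their sum, divided by $r-1$ and rounded up.
Then we evaluate at a point of the upper half-plane, where each additional digit replaces a sequence of complex numbers by its sums of $r$ consecutive terms.
These sums never vanish, because the sequence keeps turning around the origin in one direction.
The proof uses no theory of interlacing polynomials and has no case analysis.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec: introduction}
A weakly increasing vector $q=(q_1,\ldots,q_n)$ of positive integers determines the lattice simplex
$$
\Delta_{(1,q)}:=\conv(e_1,\ldots,e_n,-q)\subset\R^n,
$$
where $e_i$ is the $i^{th}$ unit vector.
Like any $n$-dimensional lattice polytope $P\subset\R^n$, it has an \emph{$h^\ast$-polynomial}, defined by
$$
1+\sum_{t\geq1}|tP\cap\Z^n|\,z^t=\frac{h^\ast(P;z)}{(1-z)^{n+1}}.
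$$
One often asks whether $h^\ast(P;z)=h_0^\ast+h_1^\ast z+\cdots+h_n^\ast z^n$ is \emph{unimodal}, meaning that its coefficients weakly increase and then weakly decrease.
When the coefficients are positive, this follows from \emph{log-concavity}, that is, $(h_k^\ast)^2\geq h_{k-1}^\ast h_{k+1}^\ast$ for $0<k<n$.
By Newton's inequalities, log-concavity holds in turn if the polynomial is \emph{real-rooted}, that is, has no nonreal zero \cite[Lemma 7.1.1]{B15}.

The simplices $\Delta_{(1,q)}$ need not have unimodal $h^\ast$-polynomials (see \cite{BDS18}), but Solus \cite{S19} used numeral systems to find families that do.
For $r\geq2$ and $n\geq1$, his \emph{base-$r$ $n$-simplex} is
$$
\B_{(r,n)}:=\Delta_{(1,q)}
\qquad\mbox{with}\qquad
q_i=(r-1)r^{i-1}\quad(1\leq i\leq n),
$$
and his main theorem \cite[Theorem 4.5]{S19} says that $h^\ast(\B_{(r,n)};z)$ is always real-rooted, and hence unimodal.

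The proof in \cite{S19} has two stages.
An induction over blocks of base-$r$ numerals expresses $h^\ast(\B_{(r,n)};z)$ through the $(r-1)$-sections of $(1+x+\cdots+x^{r-1})^n$.
Two matrices of polynomials are then applied to these sections, and each must preserve interlacing.
For one of them this is checked using Br\"and\'en's characterization of such matrices \cite[Theorem 7.8.5]{B15} and lemmas of Fisk \cite{F08} on several $2\times2$ submatrices.
Haglund and Zhang \cite[Section 2]{HZ19} extended this step to more general matrices, again by Br\"and\'en's characterization and a list of $2\times2$ cases.
Related results on sections appear in \cite{A24,J18}, and an approach to sections by total positivity is developed in \cite{AW24}.

Here we replace each stage by a direct argument of a few lines.
The first becomes a telescoping sum of digits.
The second becomes the remark that two consecutive windows of a sequence differ only by an early term and a late term.
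The only results we quote are the description of the $h^\ast$-polynomial of a simplex by its fundamental parallelepiped and, for unimodality, Newton's inequalities.

Several ingredients are borrowed.
The digit identity is Legendre's.
The strategy of refining a polynomial into a family and inducting on the whole family is that of \cite{SV15,S19}, and our recursion is Solus's, written periodically.
The idea of evaluating an interlacing family at a point of the upper half-plane, and using that cones are closed under addition, is classical and is presented by Fisk \cite[Section 3.13]{F08}.
What we add is the digit-sum computation of the heights in Proposition~\ref{prop: digit sums} and the overlap argument in Lemma~\ref{lem: windows}.

Section~\ref{sec: digit sums} computes the $h^\ast$-polynomial, and Section~\ref{sec: spirals} proves that it is real-rooted.
Section~\ref{sec: closing} comments on the range of the method.

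\section{Digit Sums}
\label{sec: digit sums}
From now on we fix $r\geq2$ and write $m:=r-1$ and $D:=\{0,1,\ldots,m\}$.
For a string of digits $d=(d_0,\ldots,d_{n-1})\in D^n$ we put $|d|:=d_0+\cdots+d_{n-1}$.

If $\Delta\subset\R^n$ is a lattice $n$-simplex with vertices $p_0,\ldots,p_n$, then the coefficient of $z^k$ in $h^\ast(\Delta;z)$ is the number of lattice points
$$
\lambda_0(p_0,1)+\cdots+\lambda_n(p_n,1)\in\Z^{n+1},
\qquad 0\leq\lambda_i<1,
$$
whose \emph{height} $\lambda_0+\cdots+\lambda_n$ equals $k$ \cite[Chapter 3]{BR07}.
The first paragraph of the next proof lists these points as in \cite[Theorem 2.2]{BDS18}.

\begin{proposition}
\label{prop: digit sums}
For all $r\geq2$ and $n\geq1$,
$$
h^\ast(\B_{(r,n)};z)=\sum_{d\in D^n}z^{\lceil |d|/m\rceil}.
$$
\end{proposition}

\begin{proof}
Take $p_0=-q$ and $p_i=e_i$.
The first $n$ coordinates $\lambda_i-q_i\lambda_0$ are integers exactly when $\lambda_i=q_i\lambda_0-\lfloor q_i\lambda_0\rfloor$ for $1\leq i\leq n$.
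Since $1+q_1+\cdots+q_n=r^n$, the height is then $r^n\lambda_0-\sum_i\lfloor q_i\lambda_0\rfloor$.
So there is one lattice point for each $\lambda_0=b/r^n$ with $b\in\{0,\ldots,r^n-1\}$, and its height is
$$
\omega(b)=b-(c_1+\cdots+c_n),
\qquad\mbox{where}\qquad
c_i:=\lfloor mb/r^i\rfloor.
$$

The base-$r$ digits of $mb$ are $d_i=c_i-rc_{i+1}$.
As $c_0=mb$ and $c_{n+1}=0$, adding them gives Legendre's identity
\begin{equation}
\label{eqn: legendre}
d_0+\cdots+d_n=mb-m(c_1+\cdots+c_n)=m\,\omega(b).
\end{equation}
We have $0\leq d_n<m$ because $mb<mr^n$.
Hence $\omega(b)=\lceil|d|/m\rceil$, where $d=(d_0,\ldots,d_{n-1})$ consists of the $n$ lowest digits of $mb$.
Finally, $m$ is coprime to $r^n$, so $mb$ runs once through the residues modulo $r^n$, and $d$ runs once through $D^n$.
\end{proof}

\begin{example}[A base-$4$ simplex]
\label{ex: base 4}
Let $r=4$ and $n=3$.
For $b=22$ the numeral of $3b=66$ is $1002$, so \eqref{eqn: legendre} gives $\omega(22)=1$.
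The numbers of strings in $D^3$ with sums $0,1,\ldots,9$ are
$$
1;\qquad 3,\ 6,\ 10;\qquad 12,\ 12,\ 10;\qquad 6,\ 3,\ 1.
$$
Adding within each group yields $h^\ast(\B_{(4,3)};z)=1+19z+34z^2+10z^3$, in agreement with \cite{S19}.
\end{example}

\section{Spirals and Real-rootedness}
\label{sec: spirals}
An \emph{argument} of a complex number $v\neq0$ is any $\alpha\in\R$ with $v=|v|e^{i\alpha}$.
A sector of angle less than $\pi$, with its apex removed, is closed under addition.
In other words:
\begin{itemize}
\item[$(\ast)$] If one or more nonzero complex numbers have arguments in an interval $I$ of length less than $\pi$, then their sum is nonzero and has exactly one argument in $I$.
\end{itemize}

\begin{definition}
\label{def: spiral}
Let $z$ be a nonzero complex number with an argument $\theta\in(0,\pi)$.
A sequence $(v_j)_{j\geq0}$ of nonzero complex numbers is a \emph{$z$-spiral} if there are arguments $\alpha_j$ of $v_j$ such that, for all $j\geq0$,
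$$
v_{j+m}=zv_j,
\qquad
\alpha_{j+m}=\alpha_j+\theta,
\qquad\mbox{and}\qquad
\alpha_j\leq\alpha_{j+1}.
$$
\end{definition}

\begin{lemma}
\label{lem: windows}
If $(v_j)_{j\geq0}$ is a $z$-spiral, then so is the sequence of window sums
$$
w_j:=v_j+v_{j+1}+\cdots+v_{j+m}.
$$
\end{lemma}

\begin{proof}
The interval $I_j:=[\alpha_j,\alpha_{j+m}]$ has length $\theta<\pi$.
By $(\ast)$, the sum $w_j$ is nonzero and has a unique argument $\beta_j\in I_j$.
Since $w_{j+m}=zw_j$ and $I_{j+m}=I_j+\theta$, uniqueness gives $\beta_{j+m}=\beta_j+\theta$.

To compare $\beta_j$ with $\beta_{j+1}$, consider the overlap $u:=v_{j+1}+\cdots+v_{j+m}$ of the two windows.
By $(\ast)$, it is nonzero and has an argument $\gamma\in[\alpha_{j+1},\alpha_{j+m}]$.
Applying $(\ast)$ twice more,
\begin{align*}
w_j&=v_j+u &&\mbox{has an argument in }[\alpha_j,\gamma]\subseteq I_j,\\
w_{j+1}&=u+v_{j+m+1} &&\mbox{has an argument in }[\gamma,\alpha_{j+m+1}]\subseteq I_{j+1}.
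\end{align*}
By uniqueness these arguments are $\beta_j$ and $\beta_{j+1}$, so $\beta_j\leq\gamma\leq\beta_{j+1}$.
\end{proof}

Solus's theorem follows by applying the lemma once for each digit.

\begin{theorem}[{\cite[Theorem 4.5]{S19}}]
\label{thm: real-rootedness}
For all $r\geq2$ and $n\geq1$, the polynomial $h^\ast(\B_{(r,n)};z)$ is real-rooted, log-concave, and unimodal.
\end{theorem}

\begin{proof}
Fix a nonzero $z$ with an argument $\theta\in(0,\pi)$, and for $n,j\geq0$ set
$$
H_{n,j}:=\sum_{d\in D^n}z^{\lceil(j+|d|)/m\rceil}.
$$
The numbers $H_{0,j}=z^{\lceil j/m\rceil}$ form a $z$-spiral, with $\alpha_j=\lceil j/m\rceil\theta$.
Sorting strings by their last digit gives
$$
H_{n+1,j}=H_{n,j}+H_{n,j+1}+\cdots+H_{n,j+m}.
$$
By Lemma~\ref{lem: windows} and induction, $(H_{n,j})_{j\geq0}$ is a $z$-spiral for every $n$.
In particular $H_{n,0}\neq0$, and $H_{n,0}=h^\ast(\B_{(r,n)};z)$ by Proposition~\ref{prop: digit sums}.
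So this real polynomial has no zero above the real axis and, by conjugation, none below it.

Its coefficients $h_0^\ast,\ldots,h_n^\ast$ are positive, since $|d|$ takes every value from $0$ to $mn$.
Newton's inequalities now give log-concavity and unimodality.
\end{proof}

\begin{example}[A ternary spiral]
\label{ex: spiral}
Let $r=3$ and $z=i$.
The sequence $(H_{0,j})_{j\geq0}$ begins $1,\,i,\,i,\,-1,\,-1,\,-i$.
Its window sums begin $1+2i,\ -1+2i,\ -2+i,\ -2-i$, and they again turn counterclockwise, by a right angle every two steps.
The first three add up to $H_{2,0}=-2+5i$, which is the value of $h^\ast(\B_{(3,2)};z)=1+5z+3z^2$ at $i$.
\end{example}

\begin{remark}[Sections and the symmetric decomposition]
\label{rmk: sections}
Two intermediate results of \cite{S19}, not needed above, come out of the same argument.
Define the sections $f^{(\ell)}$ by $(1+x+\cdots+x^m)^n=\sum_{\ell=0}^{m-1}x^\ell f^{(\ell)}(x^m)$.
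Grouping the strings in Proposition~\ref{prop: digit sums} by the residue of $|d|$ modulo $m$ gives \cite[Theorem 4.2]{S19}:
$$
h^\ast(\B_{(r,n)};z)=f^{(0)}(z)+z\left(f^{(1)}(z)+\cdots+f^{(m-1)}(z)\right).
$$
The two parts of this decomposition are real-rooted as well, the second being absent when $r=2$.
To see this, let $S_{n,j}$ be the sum of those terms of $H_{n,j}$ for which $m$ divides $j+|d|$.
These numbers obey the same recursion as the $H_{n,j}$, and $S_{n,j+m}=zS_{n,j}$.
For $n=1$ the first $m$ of them are $1+z,z,\ldots,z$, and $1+z$ has an argument in $[0,\theta]$.
Hence $(S_{n,j})_{j\geq0}$ is a $z$-spiral for all $n\geq1$.
The two parts are $S_{n,0}$ and $S_{n,1}+\cdots+S_{n,m-1}$, which are nonzero by $(\ast)$.
\end{remark}

\begin{remark}[Comparison with the matrix recursion]
\label{rmk: matrices}
If we use $v_{k+m}=zv_k$ to reduce all indices to the range $0\leq k<m$, the window sums become
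$$
w_j=z\sum_{k<j}v_k+(1+z)v_j+\sum_{k>j}v_k
\qquad(0\leq j<m).
$$
This is the matrix of \cite[Lemma 4.4]{S19}, so Lemma~\ref{lem: windows} is a pointwise counterpart of that lemma.
The three kinds of entries $z$, $1+z$, and $1$ are the source of the case distinctions in \cite{HZ19,S19}.
They arise only from cutting the spiral after $m$ terms.
\end{remark}

\section{A Closing Remark}
\label{sec: closing}
The proof of Lemma~\ref{lem: windows} applies equally to the windows $v_j+\cdots+v_{j+t}$ for any $1\leq t\leq m$, with $I_j=[\alpha_j,\alpha_{j+t}]$.
Hence $\sum_d z^{\lceil|d|/m\rceil}$ remains real-rooted when each place has its own set of digits $\{0,\ldots,t_i\}$ with $1\leq t_i\leq m$.
For $t<m$, the interlacing counterpart of this step is \cite[Lemma 2.2(b)]{A24}.
Some bound on $t$ is needed, since $m=1$ and $t=2$ give $1+z+z^2$.
This extension does not settle the question in \cite[Section 5]{S19} about simplices for mixed radix systems, because identity~\eqref{eqn: legendre} uses that all radices are equal.

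\begin{thebibliography}{99}

\bibitem{A24}
	C. A. Athanasiadis.
	\emph{Local $h$-polynomials, uniform triangulations and real-rootedness.}
	arXiv:2402.06219 (2024).

\bibitem{AW24}
	C. A. Athanasiadis and D. G. Wagner.
	\emph{Veronese sections and interlacing matrices of polynomials and formal power series.}
	arXiv:2404.12989 (2024).

\bibitem{BR07}
	M. Beck and S. Robins.
	\emph{Computing the continuous discretely.}
	Springer, 2007.

\bibitem{B15}
	P. Br\"and\'en.
	\emph{Unimodality, log-concavity, real-rootedness and beyond.}
	Handbook of Enumerative Combinatorics, CRC Press (2015): 437--483.

\bibitem{BDS18}
	B. Braun, R. Davis, and L. Solus.
	\emph{Detecting the integer decomposition property and Ehrhart unimodality in reflexive simplices.}
	Advances in Applied Mathematics 100 (2018): 122--142. arXiv:1608.01614.

\bibitem{F08}
	S. Fisk.
	\emph{Polynomials, roots, and interlacing.}
	arXiv:math/0612833 (2008).

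\bibitem{HZ19}
	J. Haglund and P. B. Zhang.
	\emph{Real-rootedness of variations of Eulerian polynomials.}
	Advances in Applied Mathematics 109 (2019): 38--54. arXiv:1902.01278.

\bibitem{J18}
	K. Jochemko.
	\emph{On the real-rootedness of the Veronese construction for rational formal power series.}
	International Mathematics Research Notices 2018.15 (2018): 4780--4798. arXiv:1602.09139.

\bibitem{SV15}
	C. D. Savage and M. Visontai.
	\emph{The $\mathbf{s}$-Eulerian polynomials have only real roots.}
	Transactions of the American Mathematical Society 367.2 (2015): 1441--1466.

\bibitem{S19}
	L. Solus.
	\emph{Simplices for numeral systems.}
	Transactions of the American Mathematical Society 371.3 (2019): 2089--2107. arXiv:1706.00480.

\end{thebibliography}
\end{document}
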